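\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DM}{DM}\DeclareMathOperator{\Hom}{Hom}

\title{Integral motives of Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Gushel--Mukai (GM) varieties which are generalised partners or generalised duals have the same Chow motive with integral coefficients, up to a twist and Tate summands. We deduce the integral Hodge conjecture for all GM sixfolds. We also determine the two integral Chow groups that had been left open: $1$-cycles on GM fourfolds and $2$-cycles on GM sixfolds. They are torsion-free, and their homologically trivial part is the group of anti-invariant $0$-cycles on the double EPW sextic.
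\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this paper is to finish the description of the integral Chow groups of Gushel--Mukai (GM) varieties undertaken by Fu and Moonen in \cite{FM}. These are the smooth intersections, of dimension $n\in\{3,4,5,6\}$, of the cone over $\Gr(2,5)$ with a linear space and a quadric. We work over an algebraically closed field $K$ of characteristic $0$.

To a GM variety one attaches a Lagrangian subspace $A\subset\wedge^3V_6$, where $\dim V_6=6$. Two GM varieties whose dimensions have the same parity are \emph{generalised partners} if their Lagrangians are isomorphic. They are \emph{generalised duals} if the Lagrangian of one is isomorphic to the annihilator $A^\perp\subset\wedge^3V_6^\vee$ of the Lagrangian of the other.

\subsection{}
Fu and Moonen show that generalised partners or duals have isomorphic middle Chow motives with rational coefficients. Their proof passes through derived categories and Chern characters, which introduce denominators. Our first result removes these. We write $M(X)$ for the covariant motive with $\ZZ$-coefficients and $\{i\}$ for the twist $(i)[2i]$.

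\begin{thmA}
Let $X$ and $X'$ be GM varieties over $K$, of dimensions $n$ and $n'$, that are generalised partners or generalised duals. There are finite direct sums $T$, $T'$ of motives $\ZZ\{i\}$ and an isomorphism of integral Chow motives
\[
M(X)\{\tfrac{n'-n}{2}\}\oplus T\;\cong\;M(X')\oplus T'.
\]
\end{thmA}

The most useful case is $n\neq n'$. It compares the sixfolds and fivefolds, which are rational, with the fourfolds and threefolds. For instance, it shows that the Chow group of $1$-cycles of a very general GM fivefold is not universally trivial (Corollary~\ref{cor:five}).

\subsection{}
In even dimension, \cite{FM} leaves three things undetermined: the group $\CH_1$ of a fourfold, the group $\CH_2$ of a sixfold, and the image of $\CH^3$ of a sixfold in cohomology. Our second result settles all three. Let $\widehat Y_A$ be the double EPW sextic of $A$, blown up in its finitely many singular points. A superscript $-$ denotes the part on which the covering involution acts as $-1$.

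\begin{thmB}
Let $X$ be a complex GM variety of dimension $2m$, with Lagrangian $A$.
\begin{enumerate}
\item[(i)] The integral Hodge conjecture holds for $X$ in every degree.
\item[(ii)] The group $\CH^*(X)$ is torsion-free, and algebraic and homological equivalence coincide on it.
\item[(iii)] We have $\CH^i(X)_{\hom}=0$ for $i\neq m+1$, and
\[
\CH^{m+1}(X)_{\hom}\cong\CH_0(\widehat Y_A)^-.
\]
\end{enumerate}
\end{thmB}

\subsection{}
Several parts of this picture are due to others. The integral Hodge conjecture for GM fourfolds is a theorem of Perry \cite{Perry}, which we use; for sixfolds he bounded the exponent of the possible failure. The vanishing in (iii) is in \cite{FM}, and the Chow groups of fivefolds were computed by Zhou \cite{Zhou}. For general members, the relation with the double EPW sextic was studied by Bolognesi and Laterveer \cite{BL} and by Zhang \cite{Zhang}. See also \cite{Lines} on the motives of general period partner and dual fourfolds.

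The proof of Theorem A rests on the fact that dual GM varieties are cut out by projectively dual quadrics. This was observed by Debarre and Kuznetsov \cite{DK}, and it underlies the equivalence of Kuznetsov components proved by Kuznetsov and Perry \cite{KP}. Our argument is a motivic counterpart of the latter: we write down one hypersurface in a vector bundle and compute its motive in two ways. Lemma~\ref{lem:linear} is a version of the Cayley trick, and Lemma~\ref{lem:radon} is a case of the Pfaffian--Grassmannian correspondence, in the spirit of \cite{Borisov}. The use of unramified cohomology to control torsion follows Voisin \cite{Voisin}.

\subsection{}
Two deeper questions are raised in \cite{FM}: the Mumford--Tate conjecture for GM varieties of odd dimension, and whether the Chow motive in even dimension is of abelian type. We have not been able to answer either of them, and our results are more modest than an answer would be.

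\subsection{Notation}
Chow groups have integral coefficients unless stated otherwise. A variety may be reducible. By $\PP(E)$ we mean the space of lines in $E$. An \emph{affine bundle} is a torsor under a vector bundle. The tautological bundle on $\Gr(2,V_5)$ is $\cU$.

\section{Gushel--Mukai varieties and dual quadrics}

\subsection{}\label{sub:data}
We recall the classification from \cite[Section~3]{DK}. A GM variety is determined by its type (Mukai or Gushel, also called ordinary or special) and a triple $(V_6,V_5,A)$. Here $V_5\subset V_6$ is a hyperplane, and $A\subset\wedge^3V_6$ is a Lagrangian containing no non-zero decomposable vector. Put $\epsilon=0$ for Mukai type and $\epsilon=1$ for Gushel type. The dimension is $5-\ell+\epsilon$, where $\ell=\dim(A\cap\wedge^3V_5)$. All data for which this number is at least $3$ occur.

Choose $v\in V_6\setminus V_5$ and a volume form on $V_5$, and put $L=\wedge^2V_5$. Then
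\[
\wedge^3V_6=(v\wedge\wedge^2V_5)\oplus\wedge^3V_5\cong L\oplus L^\vee .
\]
Write $a=(x_a,\xi_a)$ for $a\in A$. As $A$ is Lagrangian, the bilinear form $b(a,a')=\langle x_a,\xi_{a'}\rangle$ is symmetric. Let $q(a)=b(a,a)$. Let $W\subset L$ and $W'\subset L^\vee$ be the two projections of $A$, and put
\[
R=A\cap L^\vee=W^\perp,\qquad R'=A\cap L=W'^\perp .
\]
We have $\dim R=\ell$, and we put $\ell'=\dim R'$. The radical of $b$ is $R\oplus R'$, so $q$ descends both to $W=A/R$ and to $W'=A/R'$. Since $A$ has no decomposable vectors,
\begin{equation}\label{eq:nodec}
\text{neither $R$ nor $R'$ contains an element of rank $2$.}
\end{equation}

The GM variety of type $\epsilon$ attached to $(V_6,V_5,A)$ is
\[
\{[x,z]\in\PP(W\oplus K^\epsilon)\mid x\wedge x=0,\ q(x)+z^2=0\},
\]
where $z=0$ if $\epsilon=0$.

Now consider the triple $(V_6^\vee,v^\perp,A^\perp)$, with $v^\perp\cong V_5^\vee$. The symplectic form gives an isomorphism $\wedge^3V_6\cong\wedge^3V_6^\vee$. It takes $A$ to $A^\perp$ and exchanges the roles of $L$ and $L^\vee$. Hence the GM variety of type $\epsilon$ attached to this triple is
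\begin{equation}\label{eq:dual}
\{[\xi,z]\in\PP(W'\oplus K^\epsilon)\mid \xi\wedge\xi=0,\ q(\xi)+z^2=0\},
\end{equation}
of dimension $5-\ell'+\epsilon$.

\subsection{}\label{sub:epw}
Let $Y_A^k\subset\PP(V_6)$ be the locus where $\dim\bigl(A\cap(v\wedge\wedge^2V_6)\bigr)=k$. This dimension is the number $\ell'$ above. The locus $Y_A=Y_A^{\geq1}$ is an integral sextic hypersurface, $Y_A^{\ge2}$ is a surface, $Y_A^3$ is finite, and $Y_A^{\geq4}$ is empty; see \cite[Appendix~B]{DK}. Dually, $Y^k_{A^\perp}$ consists of the hyperplanes $V_5'\subset V_6$ with $\dim(A\cap\wedge^3V_5')=k$.

Over $\CC$ we use the following results of O'Grady \cite{OG}. The double EPW sextic $\widetilde Y_A\to Y_A$ is \'etale over $Y_A^1$ and bijective over $Y_A^{\ge2}$. It is singular only over $Y_A^3$. Its blow-up $\widehat Y_A$ in these points is smooth, and each exceptional divisor is the variety of flags in $\CC^3$. Moreover, $\widetilde Y_A$ is a hyperk\"ahler fourfold or has a small resolution that is one. In particular $\pi_1(Y_A^1)=\ZZ/2$.

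\section{Motives modulo Tate motives}

\subsection{}
Let $\DM$ be Voevodsky's category of geometric motives over $K$ with integral coefficients \cite{Voe}. It contains the Chow motives as a full subcategory. Every variety $S$ has a motive with compact support $M^c(S)$, which equals $M(S)$ if $S$ is proper. For a closed subvariety $Z\subset S$ there is a localisation triangle
\[
M^c(Z)\to M^c(S)\to M^c(S\setminus Z)\to M^c(Z)[1].
\]
A flat morphism $p\colon S'\to S$ of relative dimension $d$ gives a map $p^*\colon M^c(S)\{d\}\to M^c(S')$. It is compatible with localisation, and it is an isomorphism for affine bundles.

Let $\cT\subset\DM$ be the thick subcategory generated by the $\ZZ\{i\}$ for $i\in\ZZ$. We write $N\equiv N'$ if $N$ and $N'$ are isomorphic in $\DM/\cT$, and we call a variety $S$ \emph{Tate} if $M^c(S)\in\cT$. Grassmannians and quadrics, singular or not, are Tate. So are products of Tate varieties, and affine or projective bundles over them. If two of $Z$, $S$, $S\setminus Z$ are Tate, so is the third.

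\begin{lemma}\label{lem:lift}
Let $M$ and $N$ be Chow motives with $M\equiv N$. Then $M\oplus T\cong N\oplus T'$ for finite direct sums $T$, $T'$ of motives $\ZZ\{i\}$. The same holds with rational coefficients.
\end{lemma}

\begin{proof}
The Chow weight structure on $\DM$ restricts to $\cT$, where its heart consists of the finite sums of motives $\ZZ\{i\}$. By \cite[Proposition~8.1.1]{Bon}, the morphisms between Chow motives in $\DM/\cT$ are the morphisms of Chow motives modulo those that factor through such a sum.

So there are maps $f\colon M\to N$ and $g\colon N\to M$, inverse to each other in $\DM/\cT$, and a factorisation $1-gf=\beta\alpha$ through such a sum $T'$. Then $(f,\alpha)\colon M\to N\oplus T'$ is split injective. Its complement $T$ vanishes in $\DM/\cT$, so it is a summand of a finite sum of motives $\ZZ\{i\}$. Since $\Hom(\ZZ\{i\},\ZZ\{j\})$ is $\ZZ$ for $i=j$ and $0$ otherwise, $T$ is itself such a sum.
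\end{proof}

\begin{lemma}\label{lem:linear}
Let $\mathcal E$ be a vector bundle of rank $e$ on $S$, let $\mathcal L$ be a line bundle, and let $\lambda\colon\mathcal E\to\mathcal L$ and $c\in H^0(S,\mathcal L)$ be given. Let $Y$ be the locus $\{\lambda=c\}$ in the total space of $\mathcal E$. Let $S_0\subset S$ be the locus where $\lambda$ vanishes, and let $S_1\subset S_0$ be the locus where $c$ vanishes too. If $S\setminus S_0$ is Tate, then $M^c(Y)\equiv M^c(S_1)\{e\}$.
\end{lemma}

\begin{proof}
The part of $Y$ over $S\setminus S_0$ is an affine bundle, hence Tate. Its complement is the total space of $\mathcal E|_{S_1}$.
\end{proof}

\begin{lemma}\label{lem:radon}
Let $S$ be a Tate variety with a morphism $\varphi\colon S\to\PP(\wedge^2V_5^\vee)$. Let $S_2$ be the locus where the form $\varphi(s)$ has rank $2$, and put
\[
N=\{(s,U)\in S\times\Gr(2,V_5)\mid\varphi(s)|_U\neq0\}.
\]
Then $M^c(N)\equiv M^c(S_2)\{4\}[1]$.
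\end{lemma}

\begin{proof}
Let $S_4=S\setminus S_2$, and let $N_2$, $N_4$ be the preimages of $S_2$, $S_4$ under the smooth morphism $p\colon N\to S$. Over $S_2$ the condition on $U$ is that it be a complement of $\ker\varphi(s)$. So $N_2\to S_2$ is an affine bundle of rank $6$. We claim that
\begin{equation}\label{eq:LH}
\bigl(p^*,\ c_2(\cU)\cap p^*\bigr)\colon M^c(S_4)\{6\}\oplus M^c(S_4)\{4\}\longrightarrow M^c(N_4)
\end{equation}
is an isomorphism.

Both maps are compatible with localisation on the base. By noetherian induction we may therefore assume that $S_4$ is smooth and that a morphism $S_4\to\mathrm{GL}(V_5)$ carries $\varphi$ to a constant form $\xi$. Then $N_4\cong S_4\times F$ with $F=\{U\mid\xi|_U\ne0\}$, and $\cU$ is pulled back from $F$. This reduces the claim to the case where $S_4$ is a point.

Projection along $\ker\xi$ makes $F$ an affine bundle of rank $2$ over $Q^4\setminus Q^3$. Here $Q^4=\Gr(2,V_5/\ker\xi)$, and $Q^3$ is the smooth hyperplane section formed by the isotropic planes. The map $M(Q^3)\to M(Q^4)$ is an isomorphism on the summands $\ZZ\{j\}$ for $j=0,1,3$. For $j=2$ it sends the generator to the sum of the two classes of planes. So $M^c(Q^4\setminus Q^3)=\ZZ\{4\}\oplus\ZZ\{2\}$, with generators the fundamental class and the class of a plane. As $c_2(\cU)$ is the class of a plane, the claim follows.

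Consider the boundary map
\[
M^c(N_4)\to M^c(N_2)[1]=M^c(S_2)\{6\}[1].
\]
On the first summand of \eqref{eq:LH} it is a twist of the boundary map $M^c(S_4)\to M^c(S_2)[1]$. The latter is invertible in $\DM/\cT$, because $S$ is Tate. Hence $M^c(N)\equiv M^c(S_4)\{4\}\equiv M^c(S_2)\{4\}[1]$.
\end{proof}

\section{Integral motives of generalised partners and duals}

We keep the notation of Section~\ref{sub:data} and write $G=\Gr(2,V_5)$.

\begin{proposition}\label{prop:main}
Let $X$ be the GM variety of Mukai type attached to $(V_6,V_5,A)$. For $v\notin V_5$, let $X'$ be a GM variety of either type attached to $(V_6^\vee,v^\perp,A^\perp)$. If their dimensions $n$ and $n'$ have the same parity, then
\[
M(X)\{\tfrac{n'-n}{2}\}\equiv M(X').
\]
\end{proposition}

\begin{proof}
Let $\epsilon$ be the type of $X'$. Equip $E=W'\oplus K^\epsilon$ with the quadratic form $\hat q(\xi,z)=q(\xi)+z^2$. Its radical is $R$, and its rank is $r=10-\ell-\ell'+\epsilon$. As $n'-n=\ell-\ell'+\epsilon$, the number $r$ is even, and
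\begin{equation}\label{eq:twist}
\ell+\tfrac r2=5+\tfrac{n'-n}{2}.
\end{equation}
For $x\in L$ and $y=(\xi,z)\in E$, put $\langle x,y\rangle=\langle x,\xi\rangle$. Define
\[
Y=\bigl\{(U,\eta)\bigm| U\in G,\ \eta\in\Hom(\wedge^2U,E),\
\hat q(\eta(x))+2\langle x,\eta(x)\rangle=0\text{ for }x\in\wedge^2U\bigr\}.
\]
This is a hypersurface in the total space of $E\otimes\cO_G(1)$. We compute its motive twice.

\smallskip\noindent
\emph{Step 1: $G_W=G\cap\PP(W)$ is Tate.}
We may assume $\ell>0$. Apply Lemma~\ref{lem:radon} to $S=\PP(R)$. By \eqref{eq:nodec}, $S_2$ is empty, so $N$ is Tate. As $W=R^\perp$, the variety $N$ is an affine bundle over $G\setminus G_W$. Hence $G\setminus G_W$ and $G_W$ are Tate.

\smallskip\noindent
\emph{Step 2: $M^c(Y)\equiv M(X)\{\ell+r/2\}$.}
Write $E=R\oplus I\oplus J$, where $I$ and $J$ are isotropic of dimension $r/2$ and dual to each other. The equation of $Y$ is affine-linear in the $R$-component of $\eta$, and its linear part vanishes exactly over $G_W$. By Step~1 and Lemma~\ref{lem:linear}, we get $M^c(Y)\equiv M^c(Y_1)\{\ell\}$. Here $Y_1$ is given by the same equation, with $U\in G_W$ and with $\eta$ taking values in $I\oplus J$.

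For $x\in W$, choose $a\in A$ with $x_a=x$. Let $s(x)\in I\oplus J\cong E/R$ be the class of $\xi_a$. It depends only on $x$, and linearly so. The definition of $b$ gives
\[
\hat q(y)+2\langle x,y\rangle=\hat q(y+s(x))-q(x)\qquad(y\in I\oplus J).
\]
After translating $\eta$ by $s$, the equation of $Y_1$ becomes $2(\eta_I,\eta_J)=q(x)$, where $(\,,\,)$ is the pairing between $I$ and $J$. This is affine-linear in $\eta_J$.

Apply Lemma~\ref{lem:linear} with $S$ the total space of $I\otimes\cO(1)$ over $G_W$. Then $S_0$ is the zero section, whose complement is Tate, and $S_1=G_W\cap\{q=0\}=X$. So $M^c(Y_1)\equiv M(X)\{r/2\}$.

\smallskip\noindent
\emph{Step 3: $M^c(Y)\equiv M(X')\{5\}$.}
Let $Q=\{\hat q=0\}\subset\PP(E)$. A non-zero $\eta$ amounts to a line $D\subset E$ together with an isomorphism $u=\eta^{-1}\colon D\to\wedge^2U$. So the complement of the zero section $G\subset Y$ is the locus $u\neq0$ in
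\[
Y'=\bigl\{(U,D,u)\bigm| u\in\Hom(D,\wedge^2U),\
\hat q(y)+2\langle u(y),y\rangle=0\text{ for }y\in D\bigr\}.
\]
The locus $u=0$ in $Y'$ is $G\times Q$, which is Tate. Hence $M^c(Y)\equiv M^c(Y')$.

The equation of $Y'$ is affine-linear in $u$. We apply Lemma~\ref{lem:linear} over $S=G\times\PP(E)$, where $S_0$ is given by $\langle\wedge^2U,D\rangle=0$. By \eqref{eq:nodec}, no line $\wedge^2U$ lies in $R'=W'^\perp$. So $S\setminus S_0$ is an affine bundle over $G$, and it is Tate. We obtain
\[
M^c(Y')\equiv M^c(Z)\{1\},\qquad
Z=\{(U,D)\in G\times Q\mid\langle\wedge^2U,D\rangle=0\}.
\]

As $\xi\neq0$ on $Q$, the rule $[\xi,z]\mapsto[\xi]$ defines a morphism $\varphi\colon Q\to\PP(L^\vee)$. By \eqref{eq:dual}, its rank $2$ locus is $X'$. The complement of $Z$ in the Tate variety $G\times Q$ is the variety $N$ of Lemma~\ref{lem:radon}. Therefore
\[
M^c(Z)\equiv M^c(N)[-1]\equiv M(X')\{4\},
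\]
which proves Step~3.

The proposition follows from Steps~2 and~3 and \eqref{eq:twist}.
\end{proof}

\begin{proof}[Proof of Theorem A]
First let $X$ and $X'$ be generalised partners, given by hyperplanes $V_5,V_5'\subset V_6$ and the same $A$. Put $k=0$ if $n$ is odd and $k=1$ if $n$ is even. By Section~\ref{sub:epw} there is a point $v\in Y_A^k$ outside $\PP(V_5)\cup\PP(V_5')$.

Let $X_v$ be the GM variety of Mukai type attached to $(V_6^\vee,v^\perp,A^\perp)$. It has dimension $5-k$. Apply Proposition~\ref{prop:main}, with the roles of $V_6$ and $V_6^\vee$ exchanged, to the pairs $(X_v,X)$ and $(X_v,X')$. This gives $M(X)\{\frac{n'-n}2\}\equiv M(X')$.

If $X$ and $X'$ are generalised duals, choose $v\in Y_A^k$ outside $\PP(V_5)$. Then Proposition~\ref{prop:main} applies to $(X_v,X)$, and $X_v$ is a generalised partner of $X'$. So the same relation holds. In both cases we conclude by Lemma~\ref{lem:lift}.
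\end{proof}

Kernels and cokernels of cycle class maps are additive functors on integral Chow motives, and they vanish on the motives $\ZZ\{i\}$. This gives the following.

\begin{corollary}\label{cor:chow}
In the situation of Theorem A, put $d=(n'-n)/2$. For every field $F\supset K$ and every $i$,
\[
\CH_i(X_F)_{\hom}\cong\CH_{i+d}(X'_F)_{\hom},
\]
where homological equivalence is taken over $\overline F$. If $K=\CC$, the integral Hodge conjecture holds for $i$-cycles on $X$ if and only if it holds for $(i+d)$-cycles on $X'$.
\end{corollary}

\begin{corollary}\label{cor:five}
Let $X$ be a very general complex GM fivefold. Then $\CH_1(X)_{\hom}=0$, but $\CH_1(X_F)_{\hom}\neq0$ for some field $F\supset\CC$.
\end{corollary}

\begin{proof}
For a partner threefold $X'$ we have $\CH_1(X_F)_{\hom}\cong\CH_0(X'_F)_{\hom}$. This group vanishes for $F=\CC$, because $X'$ is rationally connected. Every $A$ is the Lagrangian of a GM threefold, so we may take $X'$ very general. Hassett and Tschinkel \cite{HT} prove that such an $X'$ is not stably rational by showing that it is not universally $\CH_0$-trivial.
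\end{proof}

\section{Integral Chow groups in even dimension}

From now on $K=\CC$. We use that the integral cohomology of an even-dimensional GM variety is torsion-free and vanishes in odd degrees, and that the variety contains lines \cite[Proposition~3.4 and Theorem~4.7]{DK2}.

\begin{lemma}\label{lem:nr}
If $X$ is a GM fourfold of Mukai type, then $H^4_{\mathrm{nr}}(X,\ZZ/p)=0$ for every prime $p$.
\end{lemma}

\begin{proof}
The general fibre of $\PP_X(\cU)\to\PP(V_5)$ is a smooth conic. The preimage of a general hyperplane is birational to $X$; see \cite[Section~4]{DK}. So $\CC(X)=F(C)$ for a smooth conic $C$ over $F=\CC(\PP^3)$. The field $F$ has cohomological dimension $3$.

We take \'etale cohomology with coefficients in $\ZZ/p$. By the localisation sequence, the group of classes in $H^4(F(C))$ that are unramified on $C$ is the cokernel of the Gysin map
\[
\bigoplus_{c\in C}H^2(F(c))\longrightarrow H^4(C),
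\]
where $c$ runs over the closed points. As $H^4(F)=0$, the Hochschild--Serre spectral sequence gives an injection $H^4(C)\hookrightarrow H^2(F)$. The composition of these two maps is the sum of the corestrictions, and it suffices to show that this sum is surjective.

For odd $p$ this holds because $C$ has a point of degree at most $2$. For $p=2$, let $\alpha\in H^2(F)$ be the quaternion symbol of $C$. The sequence
\[
\bigoplus_{c\in C}H^2(F(c))\longrightarrow H^2(F)\xrightarrow{\ \cup\alpha\ }H^4(F)
\]
is exact by \cite[Theorem~2.1]{OVV}, and its last term is zero.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(i)} and \textup{(ii)}]
By Theorem A, the motive of any even-dimensional GM variety is a summand of the sum of Tate motives and a twist of the motive of a GM fourfold of Mukai type. Both assertions pass to such summands. So we may assume that $X$ is a fourfold of Mukai type.

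The integral Hodge conjecture is clear in degrees $0$, $2$ and $8$. It holds in degree $4$ by \cite{Perry}. In degree $6$ it holds because $H^6(X,\ZZ)$ is generated by the class of a line. This proves (i).

For $i\neq3$, the group $\CH^i(X)$ injects into $H^{2i}(X,\ZZ)$ by \cite[Section~4]{FM}. So (ii) only concerns $\CH^3(X)$. Its $p$-torsion is a quotient of the motivic cohomology group $H^5(X,\ZZ/p(3))$. By the norm residue theorem \cite{Voe2}, the complex $\ZZ/p(3)$ is the truncation $\tau_{\le3}$ of the derived direct image of $\mu_p^{\otimes3}$ on the Zariski site. This gives an exact sequence
\[
H^4_{\mathrm{nr}}(X,\ZZ/p)\longrightarrow H^5(X,\ZZ/p(3))\longrightarrow H^5_{\text{\'et}}(X,\ZZ/p).
\]
The outer terms vanish, the first by Lemma~\ref{lem:nr}. Hence $\CH^3(X)$ is torsion-free.

As $\CH_0(X)=\ZZ$, the decomposition of the diagonal \cite{BS} gives an integer $N>0$ with the following property. Multiplication by $N$ on $\CH_1(X)_{\hom}$ factors, through correspondences, over the homologically trivial $0$-cycles on a smooth projective threefold, possibly disconnected. These $0$-cycles are algebraically trivial. So $Nz\in\CH_1(X)_{\mathrm{alg}}$ for every $z\in\CH_1(X)_{\hom}$.

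The group $\CH_1(X)_{\mathrm{alg}}$ is divisible, so $Nz=Nw$ for some $w$ in it. As there is no torsion, $z=w$.
\end{proof}

\section{Double EPW sextics}

In this section motives have rational coefficients.

\begin{proposition}\label{prop:epw}
Let $X$ be a complex GM sixfold with Lagrangian $A$. Then
\[
M(\widehat Y_{A^\perp})^-\{2\}\equiv M(X)\oplus M(X)\{1\}\oplus M(X)\{2\}.
\]
\end{proposition}

\begin{proof}
Here $\ell=0$, so $[V_5]\notin Y_{A^\perp}$. By \cite[Sections~2 and~3]{DK}, the variety $X\subset\PP(\CC\oplus L)$ is the intersection of a linear system of quadrics $Q(v)$, $v\in V_6$. For $v\in V_5$ the quadric $Q(v)$ is the Pl\"ucker quadric $v\wedge x\wedge x$. For $v\notin V_5$ it is, up to rescaling $z$, the quadric $q(x)+z^2$ of Section~\ref{sub:data} formed with this $v$.

If $V_4\subset V_5$ is a hyperplane, the restriction of $Q(v)$ to $\CC\oplus\wedge^2V_4$ depends only on the class of $v$ modulo $V_4$. Let $B$ be the variety of pairs $(V_4,[v])$ with $[v]\in\PP(V_6/V_4)$. The map $(V_4,[v])\mapsto V_5'=V_4+\CC v$ identifies $B$ with the blow-up of $\PP(V_6^\vee)$ in $[V_5]$. Put
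\[
\Omega=\{(V_4,[v],p)\mid p\in\PP(\CC\oplus\wedge^2V_4),\ Q(v)(p)\neq0\}.
\]

The pairs $(V_4,p)$ form a $\PP^6$-bundle over $\PP^4$. Those with $p\in X$ form a $\PP^2$-bundle $P$ over $X$. Forgetting $[v]$ makes $\Omega$ an affine bundle of rank $1$ over the complement of $P$. Hence
\begin{equation}\label{eq:first}
M^c(\Omega)\equiv M(P)\{1\}[1].
\end{equation}

Next consider $\Omega\to B$, which is the complement of a family of quadrics in a $\PP^6$-bundle. Let $S\subset B$ be a stratum on which the quadrics have constant rank $\rho$. Then $\Omega|_S$ is an affine bundle of rank $7-\rho$ over the complement of a smooth quadric bundle in a $\PP^{\rho-1}$-bundle. The rational motive of a smooth quadric bundle is a sum of twists of the motive of the base and, for even $\rho$, a primitive part. It follows that the cone of the flat pull-back
\[
M^c(S)\{6\}\to M^c(\Omega|_S)
\]
is zero for odd $\rho$. For even $\rho$ it is $M^c(\widetilde S)^-\{6-\rho/2\}[1]$, where $\widetilde S\to S$ is the \'etale double cover given by the two rulings.

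On the exceptional divisor $\PP^4\subset B$ we have $\rho=6$, and the cover is trivial. Off this divisor we have $v\notin V_5$, and $A$ is the graph of the symmetric map $L\to L^\vee$ defined by $q$. The annihilator of $\wedge^2V_4$ in $L^\vee=\wedge^3V_5$ is $\wedge^3V_4$. So the kernel of the restricted quadric is
\[
A\cap\bigl((v\wedge\wedge^2V_4)\oplus\wedge^3V_4\bigr)=A\cap\wedge^3V_5'.
\]
Thus $\rho=7-k$ on $Y_{A^\perp}^k$. The exceptional divisor and the finite set $Y^3_{A^\perp}$ contribute objects of $\cT$, and the strata with $k=0,2$ contribute nothing. Flat pull-back is defined on the level of complexes of sheaves, so these cones fit into localisation triangles. As $B$ is Tate, we get, for $S=Y^1_{A^\perp}$,
\begin{equation}\label{eq:second}
M^c(\Omega)\equiv M^c(\widetilde S)^-\{3\}[1].
\end{equation}
Together, \eqref{eq:first} and \eqref{eq:second} give $M(P)\equiv M^c(\widetilde S)^-\{2\}$.

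We check that $\widetilde S\to S$ is non-trivial. Otherwise $M^c(\widetilde S)^-=M^c(S)$. The square of the symplectic form descends to a holomorphic $4$-form on a smooth model of $Y_{A^\perp}$, so $H^4_c(S)$ has a Hodge component with $|p-q|=4$. Components with $p\neq q$ are preserved by $\equiv$, whereas $H^*(P)$ only has components with $|p-q|\le2$. This is a contradiction.

As $\pi_1(S)=\ZZ/2$, the cover $\widetilde S$ is therefore the part of the double EPW sextic over $S$. Its complement in $\widehat Y_{A^\perp}$ is the union of the exceptional divisors, which are Tate, and a locus on which the involution acts trivially. So $M^c(\widetilde S)^-\equiv M(\widehat Y_{A^\perp})^-$. The projective bundle formula for $P\to X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(iii)}]
The vanishing for $i\neq m+1$ is in \cite[Section~4]{FM}. Let $X'$ be a sixfold that is a generalised dual of $X$; one is obtained from any $v\notin Y_A$. By Corollary~\ref{cor:chow},
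\[
\CH^{m+1}(X)_{\hom}\cong\CH_2(X')_{\hom}.
\]

Apply Proposition~\ref{prop:epw} and Lemma~\ref{lem:lift} to $X'$, and take homologically trivial $2$-cycles on both sides. Since $\CH_0(X')_{\hom}$ and $\CH_1(X')_{\hom}$ vanish, we find
\[
\CH_0(\widehat Y_A)^-\otimes\QQ\cong\CH_2(X')_{\hom}\otimes\QQ .
\]
It remains to note that both groups are already $\QQ$-vector spaces. For $\CH_2(X')_{\hom}$ this follows from (ii), because algebraically trivial cycles form a divisible group. For $\CH_0(\widehat Y_A)^-$ it follows from Roitman's theorem \cite{Roi}, because $\widehat Y_A$ has trivial Albanese variety.
\end{proof}

\end{document}
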